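# Oscillating Conductivity Spectra without Fractal Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oscillations in the ac conductivity of tellurite glasses have been attributed to a self-similar arrangement of hopping barriers, and their disappearance to the shuffling of that arrangement. We analyze the many-level limit of this model exactly. The ordered chain oscillates for all parameter values. So does the completely shuffled chain, whenever successive barriers differ by a factor of at least 36, which includes the value used for the glasses. As this factor grows, both chains reach the largest modulation allowed by detailed balance. The proof for the shuffled chain rests on an exact formula for the local frequency exponent and a bound on the smoothing that disorder can produce.

---

The ac conductivity of a disordered solid usually rises from its dc value as a smooth, approximate power of the frequency [1]. Frechero, Padilla, Mártin and Iguain reported an exception: in tellurite glasses the rise is modulated near 1 MHz, and the modulation fades on heating [2]. They reproduced both features qualitatively, by simulating a chain whose barriers are self-similar at low temperature and partly shuffled at high temperature. They took the agreement as evidence of fractal structure.

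Log-periodic modulations are well established on ordered self-similar substrates. They have been proved for transition probabilities on fractal graphs [3], and observed numerically in the mean-square displacement on a hierarchical chain [4] of the kind introduced in Ref. [5]. In random media they are known for biased walks [6]; see Ref. [7] for a recent overview.

For unbiased walks, the prevailing picture is that disorder destroys them. Chains with independent, power-law distributed barriers obey pure power laws asymptotically [8]. In Ref. [9] it was argued, with numerical support, that a random permutation of the hierarchical barriers also leaves a pure power law. This is the mechanism invoked in Ref. [2].

In this Letter we prove that complete shuffling does not remove the oscillations at the parameters of Ref. [2], or at any larger barrier ratio. We also prove that they always exist in the ordered chain, and we determine their amplitude at strong contrast.

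**Model-** A particle hops on the integers, crossing bond $i$ at rate $1/r_i$ in either direction. A bond of level $n\ge0$ has resistance $r^{(n)}$, where [4]

$$r^{(0)}=1,\qquad r^{(n)}-r^{(n-1)}=\lambda(1+\lambda)^{n-1}L^n,\qquad \lambda>0 .$$

We use only that $r^{(n)}/B^n$ has a positive limit, with $B=L(1+\lambda)$. We choose the time unit so that this limit is 1. Reference [2] takes $L=2$ and $\lambda=19$, so $B=40$.

In the *ordered* chain, the bonds of level at least $n$ are spaced by $L^n$, with a uniformly random origin. In the *shuffled* chain the levels are independent, with the same frequencies $(1-1/L)L^{-n}$; here $L>1$ need not be an integer. We write

$$\alpha=\frac{\ln L}{\ln B},\qquad b=LB,\qquad \zeta=\frac{1-\alpha}{1+\alpha}.$$

In a weak field $e^{st}$, the currents and excess densities obey $r_iJ_i=1+n_i-n_{i+1}$ and $sn_i=J_{i-1}-J_i$. With $J_i=sj_i$,

$$(2+sr_i)j_i-j_{i-1}-j_{i+1}=1,\qquad D(s)=s\,\mathbb E\,j_0, \tag{1}$$

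where $\mathbb E$ averages over the substrate. Up to a constant, the conductivity is $\sigma(\omega)=\mathrm{Re}\,D(i\omega)$. The mean-square displacement $\Delta^2r(t)$ has Laplace transform $2D(s)/s^2$.

We shall show that, as $\omega\to0$,

$$\sigma(\omega)\simeq\omega^\zeta P(\ln\omega),\qquad P(x+\ln b)=P(x), \tag{2}$$

and that:

**(i)** For the shuffled chain, $P$ is not constant if $B\ge36$.

**(ii)** For the ordered chain, $P$ is not constant for any $L\ge2$ and $\lambda>0$.

**(iii)** The Fourier coefficients of $P$ satisfy

$$\frac{|P_k|}{P_0}\le\left[1+\frac{\sinh^2(\pi^2k/\ln b)}{\sin^2(\pi\zeta/2)}\right]^{-1/2}. \tag{3}$$

For both chains, the ratio of the two sides tends to 1 as $\lambda\to\infty$ at fixed $L$ and $k$.

Statements (i) and (ii) also hold for the modulation of $\Delta^2r(t)$.

**Scaling limit-** Let $m=s\sum_i r_i\delta(x-i)$. By Eq. (1), the solution of

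$$-v''+mv=1 \tag{4}$$

has $v(i)=j_i$. Let $\psi_\pm$ be the bounded solutions of $\psi''=m\psi$ on $\pm x>0$ with $\psi_\pm(0)=1$, and define

$$y_\pm=|\psi_\pm'(0)|,\quad S_\pm=\int\psi_\pm\,dx,\quad R=\frac1{y_++y_-},\quad S=S_++S_- .$$

The Green function of Eq. (4) is $g(0,x)=R\psi_\pm(x)$, so $v(0)=RS$. A weight $M$ at the origin divides both by $1+MR$.

Since $\psi_\pm$ is convex, it lies above its initial tangent. Hence

$$S_\pm y_\pm\ge\tfrac12,\qquad SR\le2S_+S_-,\qquad R\le S/2. \tag{5}$$

Suppose that weights of at least $M_0$ occur after successive gaps $h_1,h_2,\dots$. Convexity makes $\psi_+$ drop by a factor of at least $1+M_0h_j$ across gap $j$. Thus

$$S_+\le\sum_{i\ge1}h_i\prod_{j<i}(1+M_0h_j)^{-1}. \tag{6}$$

Now measure lengths in units of $L^n$ and replace $s$ by $b^{-n}s$. As $n\to\infty$, $m$ converges in law to a set of weights $sB^j$, $j\in\mathbb Z$, with densities $(1-1/L)L^{-j}$. Indeed, the weights above any fixed level converge, while those below level $j$ contribute a mean weight $O((1+\lambda)^j)$ per unit length. The limiting positions are hierarchical for the ordered chain and Poissonian for the shuffled one.

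The $\psi_\pm$ are convex and bounded, and the limit has no weight at the origin. They therefore converge, together with their initial slopes. Equation (6), applied to the levels $j\ge0$, controls their tails and bounds every moment of $S$ and $R$ uniformly in $n$. It follows that

$$(1+\lambda)^nD(b^{-n}s)\to sG(s),\qquad G=\mathbb E[RS],\qquad G(bs)=L^{-2}G(s), \tag{7}$$

where $G$ refers to the limiting substrate.

Detailed balance gives $D(s)=D(0)+\int s(s+E)^{-1}\mu(dE)$, with a positive distribution $\mu$ of relaxation rates [10]. Convergence of such functions for $s>0$ implies convergence off the negative axis, and vague convergence of the measures. By Eq. (7), the limiting measure is $E^\zeta p(d\ln E)$, where $p$ is a positive measure of period $\ln b$.

Let $p_k$ be the Fourier coefficients of $p$, and put $z_k=\zeta+2\pi ik/\ln b$. Integrating each harmonic gives

$$G(s)=\sum_k\frac{\pi p_k\,s^{z_k-1}}{\sin\pi z_k},\qquad \sigma(\omega)\simeq\sum_k\frac{\pi p_k\,\omega^{z_k}}{2\sin(\pi z_k/2)}. \tag{8}$$

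Likewise, the continuity theorem for Laplace transforms gives $\Delta^2r\simeq-2\sum_kp_k\Gamma(z_k-1)t^{1-z_k}$. This proves Eq. (2). None of the multipliers vanishes, so $G$, $\sigma$ and $\Delta^2r$ are either all pure powers or all modulated.

**Disordered substrate-** We first allow Poisson weights $M$ with any nonzero intensity $\nu(dM)$ such that $\int\min(1,M)\,\nu(dM)<\infty$. The weights are proportional to $s$. Define

$$\phi(\ell)=\int(1-e^{-\ell M})\,\nu(dM),\qquad K(R)=\int\frac{MR}{1+MR}\,\nu(dM),$$

$$\beta(R)=\frac{RK'}{K},\qquad U(R)=R\,(RK)'=R\int_0^\infty x\,\phi(Rx)e^{-x}dx .$$

Note that $U/R$ increases with $R$. Let $\langle F\rangle=\mathbb E[S^2UF]/\mathbb E[S^2U]$. We will prove

$$\frac{d\ln(sG)}{d\ln s}=\left\langle\frac{1-\beta(R)}{1+\beta(R)}\right\rangle,\qquad \langle R\rangle\langle R^{-1}\rangle\le2. \tag{9}$$

The local exponent is thus an average of an explicit function of the barrier distribution. The average extends over a range of $\ln R$ whose width is bounded, however strong the disorder.

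When the reference point moves left by $dx$, we have $dy_+=-y_+^2dx+m(dx)$ and $dS_+=(1-y_+S_+)dx$. Stationarity of $w_j(\ell)=\mathbb E[S_+^je^{-\ell y_+}]$ therefore gives

$$\ell w_j''+jw_j'-\phi w_j=-jw_{j-1},\qquad j=0,1,2. \tag{10}$$

These are equations of the Frisch–Lloyd type [11]. By Eqs. (5) and (6), the $w_j$ and their derivatives decay faster than any power of $\ell$. Also, $\ell^iw_j^{(i)}\to0$ as $\ell\to0$ for $i\ge1$. These facts justify the integrations by parts below.

The two half-lines are independent, so

$$G=2\int w_0w_1\,d\ell,\qquad \mathbb E[S^2e^{-\ell/R}]=2Q,\qquad Q=w_1^2+w_0w_2 .$$

By Eq. (10), the Wronskian $W=w_0(\ell w_2)'-w_0'\ell w_2$ obeys $W'=-2w_0w_1$. Integrating against $d\ell$ gives $w_2(0)=G$. Integrating against $\ell\,d\ell$ gives $-\int\ell w_0'w_2\,d\ell=\int\ell w_0w_1\,d\ell$. With reflection symmetry, these read

$$\mathbb E S_\pm^2=G,\qquad \mathbb E[R^2(S_+^2y_-+S_-^2y_+)]=\mathbb E[SR^2]. \tag{11}$$

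Next put $\vartheta=\ell\,d/d\ell$, $V=\ell\phi$ and $f_j=\ell^{(j-1)/2}w_j$. Equation (10) becomes

$$\vartheta^2f_j=\left[V+\tfrac14(j-1)^2\right]f_j-j\ell^{3/2}f_{j-1}.$$

Differentiate $Q=f_1^2+f_0f_2$ three times and eliminate second derivatives. With $H=\ell w_0w_1$, the result is

$$\vartheta^3Q-4V\vartheta Q-2(\vartheta V)Q=\vartheta(w_0w_2)-8\vartheta H+6H. \tag{12}$$

Integrate Eq. (12) against $d\ell/\ell$. The left side gives $2\int V'Q\,d\ell=\mathbb E[S^2U]$, and the right side gives $-G+3G$. Hence

$$\mathbb E[S^2U]=2G. \tag{13}$$

Integrating it against $d\ell$ instead gives

$$\int(4V+2\vartheta V)Q\,d\ell=\int(w_1^2+14H)\,d\ell=\mathbb E[R(S_+S_-+7SR)]. \tag{14}$$

Since $\phi$ increases, $\vartheta V\ge V$. The left side of Eq. (14) is therefore at least $6\int VQ\,d\ell=3\,\mathbb E[S^2RU]$.

On the right side, Eq. (11) lets us replace $7SR$ by $4SR+3R(S_+^2y_-+S_-^2y_+)$. Using $Ry_\mp=1-Ry_\pm$ and Eq. (5), we find

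$$\begin{aligned}
&S_+S_-+4SR+3R(S_+^2y_-+S_-^2y_+)\\
&\qquad\le S_+S_-+\tfrac52SR+3S_+^2+3S_-^2\le3S^2 .
\end{aligned}$$

Thus $\mathbb E[S^2RU]\le\mathbb E[S^2R]$. The functions $R$ and $U/R$ both increase with $R$, so they are positively correlated under the weight $S^2$. Consequently,

$$\mathbb E[S^2RU]\,\mathbb E[S^2U/R]\le\mathbb E[S^2R]\,\mathbb E[S^2U/R]\le\mathbb E[S^2]\,\mathbb E[S^2U].$$

Equation (11) gives $\mathbb E S^2\le4G$. Together with Eq. (13), this proves the inequality in Eq. (9).

For the equality, differentiation of Eq. (4) gives $s\partial_sv(0)=-\int g(0,x)v(x)\,m(dx)$. By translation invariance, its mean is $-\mathbb E\int_0^1v^2\,dm$. Conditioning a Poisson process on a point simply adds that point (the Mecke formula [12]). Therefore

$$-sG'=\mathbb E\int\frac{MR^2S^2}{(1+MR)^2}\,\nu(dM)=\mathbb E[S^2R^2K'] .$$

Since $R^2K'/U=\beta/(1+\beta)$, Eq. (13) completes the proof of Eq. (9).

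**Persistence of the modulation-** For the shuffled chain, $K$ is proportional to $\sum_nL^{-n}rB^n/(1+rB^n)$, with $r=sR$. This sum is a constant multiple of

$$\prod_{n\le0}\frac{1+LrB^n}{1+rB^n}\ \prod_{n\ge1}\frac{1+LrB^n}{L(1+rB^n)},$$

a case of Ramanujan's bilateral summation. To check it, note that both expressions have simple poles at $r=-B^n$, and both are multiplied by $L$ under $r\to Br$. A suitable difference has no poles. Its Laurent coefficients vanish because $L$ is not an integer power of $B$.

Set $\tau=\ln B$, $\Omega=2\pi/\tau$, $a=\alpha\tau/2$ and $a'=\tau/2-a$. Write $\sqrt L\,r=e^{Y+\tau/2}$, and let $F_a(u)=\sinh a/(\cosh a+\cosh u)$. The logarithmic derivative of the product gives

$$\beta=\sum_nF_a\big(Y+(n+\tfrac12)\tau\big)=1-\sum_nF_{a'}(Y+n\tau). \tag{15}$$

The second form holds because $F_a(u)$ is the integral of the logistic density over $[u-a,u+a]$, and the two families of intervals tile the line. The Fourier transform of $F_a$ is $2\pi\sin(qa)/\sinh\pi q$. Poisson summation then yields

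$$\alpha-\beta=2\Omega\sum_{k\ge1}\frac{\sin k\pi(1-\alpha)}{\sinh\pi k\Omega}\cos k\Omega Y. \tag{16}$$

We now choose $s$. The quantity $s\sqrt{\langle R\rangle/\langle R^{-1}\rangle}$ is continuous in $s$, and it is multiplied by $B$ when $s\to bs$. It therefore equals $\sqrt{B/L}$ for some $s$. At this $s$ we have $\langle e^Y\rangle=\langle e^{-Y}\rangle$, and Eq. (9) gives

$$\langle\cosh Y\rangle\le\sqrt2. \tag{17}$$

We claim that $\varepsilon=\alpha-\langle\beta\rangle$ is positive whenever $B\ge36$. There are three cases.

*Case $\ln36\le\tau\le8$.* The ratio $\sin\Omega Y/\sinh Y$ decreases on $(0,\pi/\Omega)$. On that interval $\cos\Omega Y$ is thus a convex decreasing function of $\cosh Y$. Continued by the constant $-1$, it becomes a convex lower bound for $\cos\Omega Y$ everywhere. Jensen's inequality gives $\langle\cos\Omega Y\rangle\ge\cos\Omega Y_0$, with $Y_0=\ln(1+\sqrt2)$.

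In Eq. (16), use $|\sin kx|\le k|\sin x|$ and $\sinh x/\sinh kx\le e^{-(k-1)x}$. This gives

$$\varepsilon\ge\frac{2\Omega\sin\pi\alpha}{\sinh\pi\Omega}\Big[\cos\Omega Y_0-\big\{(1-e^{-\pi\Omega})^{-2}-1\big\}\Big]. \tag{18}$$

Here $\pi/4\le\Omega<1.754$. For $\Omega\le1.5$, the cosine exceeds $0.24$ and the braces are below $0.20$. For $\Omega\ge1.5$, the cosine exceeds $0.024$ and the braces are below $0.019$. Hence $\varepsilon>0$.

*Case $\tau\ge8$, $\alpha\le1/2$.* Use $F_a(u)\le2e^{\pm u}\sinh a$ in Eq. (15), choosing the sign that makes each half of the sum converge. This gives $\beta\le2\sinh a\cosh Y/\sinh(\tau/2)$. Since $\sinh a\le2\alpha\sinh(\tau/4)$,

$$\langle\beta\rangle\le\frac{2\sqrt2\,\alpha}{\cosh(\tau/4)}<0.76\,\alpha .$$

*Case $\tau\ge8$, $\alpha\ge1/2$.* Keep only the term $n=0$ in the second form of Eq. (15). Jensen's inequality gives $1-\langle\beta\rangle\ge\sinh a'/(\cosh a'+\sqrt2)$. This is a concave function of $a'$ that vanishes at $0$ and exceeds $0.7$ at $\tau/4$. Since $a'=2(1-\alpha)\,\tau/4\le\tau/4$, we get $1-\langle\beta\rangle>1.4(1-\alpha)$.

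This proves the claim. The function $(1-\beta)/(1+\beta)$ is convex, so Eq. (9) now implies

$$\frac{d\ln(sG)}{d\ln s}\ge\zeta+\frac{2\varepsilon}{(1+\alpha)^2}>\zeta \tag{19}$$

at the chosen $s$. A pure power would have exponent $\zeta$ everywhere, so (i) follows.

For $L=2$ and $\lambda=19$, Eqs. (18) and (19) show that the local exponent exceeds its mean by at least $1.5\times10^{-3}$ once in every period. This is a lower bound on the real $s$ axis. By Eq. (8), the relative first harmonic of $\sigma(\omega)$ is there about ten times that of $G(s)$.

**Ordered substrate-** We show that $p$ vanishes on an interval. Spectral gaps of hierarchical operators are known in other settings [13], and here a short argument suffices.

The cells between consecutive weights of level at least $n$ are identical and mirror symmetric. The transfer matrix of $f''=mf$ across the interior of such a cell has unit determinant, equal diagonal entries $c_n(s)$ and upper-right entry $d_n(s)$. If the $i$th cell boundary carries the weight $sM_i$, the boundary values obey

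$$f_{i+1}+f_{i-1}=(2c_n+sM_id_n)f_i. \tag{20}$$

Put $t_n=2c_n+sB^nd_n$ and $t_0=2\cos\theta$. Multiplying $L$ transfer matrices gives

$$d_1=d_0\frac{\sin L\theta}{\sin\theta},\qquad t_1=2\cos L\theta+s(B-1)d_1. \tag{21}$$

Let $s$ decrease from $0$. Initially $t_0=2$ and $d_0>0$. At the first zero of $d_0$, we have $c_0=-1$ and $t_0=-2$. There is therefore a first $s<0$ at which $\theta=\pi/L$, and $d_0$ is still positive there.

Just before that point, $\eta=\pi-L\theta$ is small and positive. The first term of $t_1$ is $-2+O(\eta^2)$, while the second is negative and of order $\eta$. Thus $t_1<-2$ and $d_1>0$ on an interval $I$ of negative $s$. On $I$, every coefficient in Eq. (20) with $n=1$ is below $-2$, because $M_i\ge B$. No nonzero periodic solution can exist.

Cap the weights at level $N$. The substrate is then periodic, and its $G$ can have poles only where such a solution exists. Its relaxation spectrum avoids $-I$ for every $N$. As $N\to\infty$, these functions converge to $G$ by the argument leading to Eq. (7), so the gap survives. Hence $p$ is not uniform, which proves (ii).

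**Amplitude-** Positivity of $p$ gives $|p_k|\le p_0$, and Eq. (8) then gives Eq. (3). The exponential damping of harmonics by such kernels is familiar from Laplace inversion [14]. The bound uses only detailed balance and log-periodic scaling, so it holds in any dimension and with interactions. For the parameters of Ref. [2], it limits the relative amplitude $2|P_1|/P_0$ to 37%.

To see that the bound is reached, fix $0<u<1$, set $s=b^u$, and let $\lambda\to\infty$. The weights of levels $j\ge0$ diverge. The remaining ones have mean total weight $(1-1/L)b^u/\lambda\to0$ per unit length. Equation (4) reduces to $-v''=1$ with $v=0$ at the barriers of level $j\ge0$. Therefore $G(b^u)$ tends to a constant, equal to $1/12$ for the ordered chain and $1/2$ for the shuffled one. By Eq. (6), it is bounded uniformly in $u$ and $\lambda$.

Since $b^{1-\zeta}=L^2$, the $k$th harmonic of $s^{1-\zeta}G$, divided by the zeroth, tends to

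$$\frac{\int_0^1L^{2u}e^{-2\pi iku}du}{\int_0^1L^{2u}du}=\frac{\ln L}{\ln L-i\pi k}.$$

By Eq. (8), the same ratio equals $(p_k/p_0)\sin\pi\zeta/\sin\pi z_k$. The quotient of sines has exactly this limit. Hence $p_k/p_0\to1$ for both chains, which proves (iii).

**Interpretation-** The shuffled chain has no spatial correlations. Its modulation comes entirely from the discrete ladder of hopping rates.

This gives another explanation of the fading on heating. Suppose that independent barriers have activation energies $n\Delta E$, with abundances proportional to $L^{-n}$. Then $B=e^{\Delta E/k_BT}$. By (i), the spectrum oscillates whenever $k_BT\le\Delta E/\ln36$ and $B>L$. By (iii), the modulation becomes maximal as $T\to0$. On heating, the bound (3) decreases monotonically and vanishes at $k_BT=\Delta E/\ln L$. No structural change is needed.

The two explanations can be distinguished. For activated barriers, the period in $\ln\omega$ is $\ln L+\Delta E/k_BT$. For the topological barriers of Ref. [2], it does not depend on temperature.

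Our results concern a hierarchy with many levels, whereas the cell simulated in Ref. [2] has three. They do not determine the structure of the actual glasses. We have not settled the shuffled chain for $B<36$. That range includes the completely disordered chain simulated in Ref. [9], for which $B=7.44$.

In summary, the ordered hierarchical chain always has an oscillating conductivity spectrum, and complete shuffling preserves the oscillation for $B\ge36$. The pure power law predicted in Ref. [9] therefore fails in this range. At strong contrast, the ordered and shuffled chains both attain the maximal modulation. An oscillating spectrum is thus not, by itself, evidence of fractal structure.

---

[1] J. C. Dyre and T. B. Schrøder, Rev. Mod. Phys. **72**, 873 (2000).

[2] M. A. Frechero, L. Padilla, H. O. Mártin, and J. L. Iguain, EPL **103**, 36002 (2013); arXiv:1210.3492.

[3] P. J. Grabner and W. Woess, Stochastic Process. Appl. **69**, 127 (1997); B. Krön and E. Teufl, Trans. Amer. Math. Soc. **356**, 393 (2004).

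[4] L. Padilla, H. O. Mártin, and J. L. Iguain, EPL **85**, 20008 (2009).

[5] B. A. Huberman and M. Kerszberg, J. Phys. A **18**, L331 (1985).

[6] J. Bernasconi and W. R. Schneider, J. Stat. Phys. **30**, 355 (1983); D. Stauffer and D. Sornette, Physica A **252**, 271 (1998).

[7] J.-M. Luck, arXiv:2403.00432.

[8] S. Alexander, J. Bernasconi, W. R. Schneider, and R. Orbach, Rev. Mod. Phys. **53**, 175 (1981); J. van Polen and H. van Beijeren, Physica A **170**, 247 (1991).

[9] L. Padilla, H. O. Mártin, and J. L. Iguain, Phys. Rev. E **83**, 020105(R) (2011); arXiv:1012.4112.

[10] J. C. Kimball and L. W. Adams, Phys. Rev. B **18**, 5851 (1978).

[11] H. L. Frisch and S. P. Lloyd, Phys. Rev. **120**, 1175 (1960); for Lévy potentials see A. Comtet, C. Texier, and Y. Tourigny, arXiv:2110.01522.

[12] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.

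[13] H. Kunz, R. Livi, and A. Sütő, Commun. Math. Phys. **122**, 643 (1989).

[14] J. G. McWhirter and E. R. Pike, J. Phys. A **11**, 1729 (1978).
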